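# Thermal state preparation beyond the optimal-ensemble scaling using sequential quantum codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-temperature quantum simulation begins with the preparation of a thermal state. For $N$ spins with entropy density $s$, optimizing the statistical ensemble reduces the cost of this step to $\sqrt{2^N/e^{Ns}}$, the cost of an unstructured quantum search. We show that this exponent, whenever positive, can be lowered for every few-body Hamiltonian of bounded interaction strength, on any interaction graph and at any temperature. We introduce sequential codes, a noncommutative analogue of site-by-site data compression, and prove that a code of length $\ell$ per site yields a thermal state at cost $\sqrt{e^{N\ell}/e^{Ns}}$. An explicit code achieves $\ell=\log2-u^2/2w$, where $u$ is the energy density and $w$ is a variance. For bounded-degree systems, a convex program gives a code whose length is the Markov entropy bound, so only the gap of that relaxation enters the exponent. For lattices with summable interactions the exponent vanishes, even at phase coexistence. The algorithm applies to canonical and generalized ensembles, uses polynomial space, and has exponentially small error. It assumes no mixing or decay of correlations.

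## I. Introduction

Thermal states are hard to prepare in the worst case, even for classical spins on bounded-degree graphs [5]. General-purpose algorithms therefore take exponential time, and their figure of merit is the exponent. The standard approach filters a maximally entangled state and then amplifies the result [2,3]. Yoneta [1] showed that a suitable generalized ensemble reduces its cost to

$$
\sqrt{2^N/e^{Ns(u)}}\;e^{\varepsilon N+o(N)} \tag{1}
$$

for any $\varepsilon>0$, where $s(u)$ is the entropy density at the target energy density $u$. Holmes et al. [4] obtained related savings by cutting off the filter and by starting from another thermal state.

Faster algorithms exist in special regimes. Polynomial time suffices at high temperature [6–8] and in one dimension [9]. Finite-range models in $D$ dimensions cost $\exp O(N^{1-1/D})$ [10]. Circuits of recovery maps are efficient when conditional correlations or effective interactions decay [11–13]. For general few-body Hamiltonians at arbitrary temperature, we know of no published exponent below that of Eq. (1). Recent speedups for low-energy states [14,15] keep its form and bound the denominator from below.

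In this work we reduce the numerator, replacing $2^N$ by $e^{N\ell}$:

| Hamiltonian | Value of $\ell$ |
|---|---|
| Few-body, bounded strength, any graph | $\log2-u^2/2w$ |
| Few-body, bounded degree | Markov entropy bound $\bar s(u)$ |
| Lattice, summable interactions | $s(u)$, so the exponent is zero |

The idea has classical precedents in the satisfiability coding lemma [18] and in sequential rejection sampling [19]. One draws each spin from an approximate conditional distribution and corrects the bias at the end. For noncommuting interactions, this correction has no obvious analogue. We obtain one from a coherent superposition of sequential circuits whose phases form a Fourier transform. The circuits generalize rotated Petz maps [21], and their analysis is inspired by the complex interpolation method of Ref. [20].

Section II fixes the setting and defines the codes. Section III states and proves the main theorem. Section IV derives the three exponents and compares them with earlier work. Section V evaluates an example, and Section VI concludes.

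## II. Preliminaries

### A. Setup

We consider $N$ qubits with a traceless Hamiltonian $H$. As in Ref. [1], we have a block-encoding $U_H$ of $H/\alpha N$, with $\alpha$ constant. Logarithms are natural, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. We write

$$
|X\rangle\!\rangle=\sum_{x\in\{0,1\}^N}X|x\rangle\otimes|x\rangle,
$$

a vector of length $\|X\|_2$. The purification of $\rho$ is $|\sqrt\rho\rangle\!\rangle$.

A *term* is a Hermitian operator together with a nonempty set of sites outside which it acts trivially. A list of operators, each given as a sum of terms, is *$(k,g)$-local* if:

- every term involves at most $k$ sites;
- for each site, the norms of all terms in the list that involve it add up to at most $g$.

The norms of all terms then add up to at most $gN$. *Local* means $(k,g)$-local with $k$ and $g$ independent of $N$. No geometry or degree bound is implied. Scalars of size $O(N)$ are local.

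### B. Statistical ensembles

We assume that the thermodynamic limit exists in the following sense. There is an upper semicontinuous function $s:[-\alpha,\alpha]\to[-\infty,\log2]$ such that, for every continuous $\eta$,

$$
\lim_{N\to\infty}\frac1N\log Z^\eta=\max_x[s(x)-\eta(x)],\qquad Z^\eta=\operatorname{Tr}e^{-N\eta(H/N)}. \tag{2}
$$

The target state is $\rho=e^{-N\eta(H/N)}/Z^\eta$, where $\eta$ is a fixed real polynomial for which $s-\eta$ has a unique maximizer $u$. This includes the generalized ensembles of Ref. [1] and the canonical ensemble $\eta(x)=\beta x$. As there, the thermodynamic parameters, here $u$ and $s(u)$, are taken as known.

For each $\delta>0$ there is a $c>0$ such that, for large $N$,

$$
\operatorname{Tr}\big[\rho\,\mathbf 1(|H/N-u|>\delta)\big]\le e^{-cN}. \tag{3}
$$

To see this, apply Eq. (2) to $\eta+\varphi$, where $\varphi\ge0$ is continuous, positive at $u$, and supported in $[u-\delta,u+\delta]$.

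For Hermitian operators $X$ of norm $O(N)$, define

$$
\langle X\rangle_+=\lim_{\mu\downarrow0}\limsup_{N\to\infty}\frac{1}{\mu N}\log\operatorname{Tr}[\rho\,e^{\mu X}]. \tag{4}
$$

The outer limit exists by monotonicity in $\mu$. This quantity is at most $\limsup\|X\|/N$. It equals the thermal density of $X$ when $X/N$ concentrates exponentially.

We say that $\rho$ *can be prepared with exponent $\mathcal E$* if the following holds for every $\varepsilon>0$. There is a $c>0$ such that, for large $N$, a circuit on $\mathrm{poly}(N)$ qubits prepares $|\sqrt\rho\rangle\!\rangle$ with error $e^{-cN}$, using at most $e^{N(\mathcal E+\varepsilon)}$ gates and queries to $U_H$.

### C. Quantum singular value transformation

We use linear combinations of unitaries and three results from Ref. [3].

- **(T1) Eigenvalue transformation.** If $p$ is a real polynomial of degree $d$ with $|p|\le1/2$ on $[-1,1]$, then $p(H/\alpha N)$ can be block-encoded with $O(d)$ queries.
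- **(T2) Uniform amplification.** Suppose a block of a unitary equals $V/\nu$, with $\|V\|\le1$ and $\nu\ge2$. Then $(1-\delta)V$ can be encoded with error $\epsilon$ in $O((\nu/\delta)\log(\nu/\epsilon))$ uses.
- **(T3) Fixed-point amplification.** Suppose a circuit outputs a flagged component of length at least $a$. That component can be prepared, normalized, with error $\epsilon$ in $O(a^{-1}\log(1/\epsilon))$ uses.

### D. Sequential codes

**Definition.** A *sequential code* is a list of Hermitian operators $(A_i,B_i)_{i=1}^N$ with three properties.

1. $A_i$ acts on sites $1,\dots,i$, and $B_i$ acts on sites $1,\dots,i-1$.
2. They satisfy the Kraft-type inequality
$$
\operatorname{Tr}_i e^{-A_i}\le e^{B_i}. \tag{5}
$$
3. For some constants $k$ and $g$, the list is $(k,g)$-local, and the term norms of each member add up to at most $g$.

The *length operator* of the code is $K=\sum_i(A_i+B_i)$.

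Classically, $e^{-A_i-B_i}$ is a subnormalized conditional probability for spin $i$, and $K$ is the length of the resulting compressed description. Here the operators need not commute with each other or with $H$. The following lemma, proved in Appendix A, controls this noncommutativity.

**Lemma 1.** Let $X_1,\dots,X_m$ be a $(k,g)$-local list with sum $X$, and let $C=16ekg^2$. For every $z\in\mathbb C$,

$$
\big\|e^{zX}e^{-zX_1}\cdots e^{-zX_m}\big\|\le\exp\big(N\,|\mathrm{Re}\,z|\,\min\{C|z|,2g\}\big).
$$

## III. Thermal state preparation based on sequential codes

**Theorem.** Let $H$ and $\rho$ be as in Sections II A and II B. Suppose we are given a sequential code with $\langle K\rangle_+\le\ell$. Then $\rho$ can be prepared with exponent

$$
\mathcal E=\tfrac12\,[\ell-s(u)].
$$

The proof has three steps. We construct an operator $F$ that acts almost as the identity on $\sqrt\rho$. We then prepare $|F\rangle\!\rangle$ with amplitude about $e^{-N\ell/2}$, whereas the standard algorithm prepares $|I\rangle\!\rangle$ with amplitude $2^{-N/2}$. Finally we filter and amplify. Throughout, $\varepsilon>0$ is fixed, $N$ is large, and constants may depend on $\varepsilon$.

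### Step 1: Construction of a cutoff on the code length

Define the entire function

$$
T(z)=e^{-zA_N}e^{-zB_N}\cdots e^{-zA_1}e^{-zB_1}=\sum_xe^{-zx}M_x .
$$

The finite sum comes from inserting the spectral decomposition of each factor. Each $x$ is a sum of $2N$ eigenvalues, so $|x|\le gN$. Setting $z=0$ shows that $\sum_xM_x=I$.

Put $r=\varepsilon/2C$, $\theta=2e/r$ and $n=\lfloor\varepsilon N/\theta\rfloor$. Let $\xi$ be a sum of $n$ independent uniform variables on $[0,\theta]$, and define

$$
\gamma(x)=\Pr[x\le(\ell+\varepsilon)N+\xi],\qquad F=\sum_x\gamma(x)M_x .
$$

The function $\gamma$ equals $1$ below $(\ell+\varepsilon)N$ and $0$ above $(\ell+2\varepsilon)N$. Let

$$
\hat\gamma(z)=\frac{e^{z(\ell+\varepsilon)N}}{z}\left(\frac{e^{\theta z}-1}{\theta z}\right)^{n}.
$$

This equals $\int\gamma(x)e^{zx}dx$ for $\mathrm{Re}\,z>0$, and $\int(\gamma(x)-1)e^{zx}dx$ for $\mathrm{Re}\,z<0$. With $q(z)=\min\{1,2/(\theta|z|)\}$, we have

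$$
|\hat\gamma(z)|\le\frac{q(z)^n}{|z|}\times
\begin{cases}
e^{N(\ell/2+\varepsilon)}, & \mathrm{Re}\,z=1/2,\\
e^{-\mu N(\ell+\varepsilon)}, & \mathrm{Re}\,z=-\mu<0 .
\end{cases} \tag{6}
$$

We use the second line now and the first in Step 2. Fourier inversion gives

$$
F-I=\frac1{2\pi}\int_{\mathbb R}\hat\gamma(z)\,T(z)\,dt,\qquad z=-\mu+it .
$$

Since $e^{itK}$ is unitary, Lemma 1 implies

$$
\|e^{-\mu K}T(z)\|\le e^{\mu N\min\{C|z|,2g\}}.
$$

Take a constant $0<\mu\le\varepsilon/(4g\theta)$, so that $2g\mu N\le n$. We bound $|\hat\gamma(z)|\,\|e^{-\mu K}T(z)\|$ in two regions.

- If $|z|\le r$, then $C|z|\le\varepsilon/2$, and the product is at most $\mu^{-1}e^{-\mu N(\ell+\varepsilon/2)}$.
- If $|z|>r$, then $q(z)^n\le e^{-n}r/|z|$, and the product is at most $r|z|^{-2}e^{-\mu N(\ell+\varepsilon)}$.

Integrating over $t$ yields

$$
\|e^{-\mu K}(F-I)\|\le(r/\mu)\,e^{-\mu N(\ell+\varepsilon/2)} .
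$$

By Eq. (4), we can choose $\mu$ so small that also

$$
\|\sqrt\rho\,e^{\mu K}\|_2^2=\operatorname{Tr}[\rho\,e^{2\mu K}]\le e^{2\mu N(\ell+\varepsilon/4)}.
$$

Combining the last two bounds,

$$
\|\sqrt\rho\,(F-I)\|_2\le(r/\mu)\,e^{-\mu\varepsilon N/4}. \tag{7}
$$

### Step 2: Preparation of $|F\rangle\!\rangle$

Fix a large constant $\kappa$, to be chosen in Step 3. We show that a circuit of size $\mathrm{poly}(N)$ outputs the flagged component

$$
c_0\,e^{-N(\ell/2+\varepsilon)}\,|F\rangle\!\rangle \tag{8}
$$

with error $\mathrm{poly}(N)e^{-\kappa N}$, where $c_0=\Omega(1)$.

*Sequential circuits.* Let $\mathrm{Re}\,z=1/2$. Let $V_i(z)$ append the unnormalized pair $|00\rangle+|11\rangle$ on site $i$ and its purifying partner, and then apply $e^{-zA_i}e^{-zB_i}$. By Eq. (5),

$$
V_i^\dagger V_i=e^{-\bar zB_i}\big(\operatorname{Tr}_ie^{-A_i}\big)e^{-zB_i}\le I .
$$

Property 1 of the code gives $|T(z)\rangle\!\rangle=V_N\cdots V_1$, applied to the empty register. Hence $\|T(z)\|_2\le1$ on the whole line $\mathrm{Re}\,z=1/2$.

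Each $A_i$ and $B_i$ is a combination of $\mathrm{poly}(N)$ Pauli strings whose coefficients have absolute sum $O(1)$. For $|z|=O(1)$, a Taylor series of order $O(N)$ therefore encodes $V_i/\nu$ with $\nu=O(1)$, to any prescribed error $e^{-O(N)}$. By (T2), we can encode $(1-1/N)V_i$ at polynomial cost. Composing these encodings prepares $(1-1/N)^N|T(z)\rangle\!\rangle$, and the prefactor is at least $1/4$.

*Superposition.* Let $P>(g+|\ell|+2\varepsilon)N$ and $z_j=\frac12+2\pi ij/P$. Poisson summation applied to $\gamma(x)e^{x/2}$ gives, for $|x|\le gN$,

$$
\frac1P\sum_{j\in\mathbb Z}\hat\gamma(z_j)e^{-z_jx}=\sum_{p\in\mathbb Z}e^{pP/2}\gamma(x+pP)=\gamma(x)+\frac{1}{e^{P/2}-1}.
$$

The last equality holds because $\gamma(x+pP)$ is $0$ for $p\ge1$ and $1$ for $p\le-1$. Consequently,

$$
\frac1P\sum_{j\in\mathbb Z}\hat\gamma(z_j)\,|T(z_j)\rangle\!\rangle=|F\rangle\!\rangle+\frac{|I\rangle\!\rangle}{e^{P/2}-1}.
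$$

Divide this identity by $e^{N(\ell/2+\varepsilon)}$. If $P$ is a sufficiently large multiple of $N$, the last term has length at most $e^{-\kappa N}$. By Eq. (6) and $\|T(z_j)\|_2\le1$, the terms with $|\mathrm{Im}\,z_j|>t_0$ contribute $O((2/\theta t_0)^n)$. Since $n=\Theta(N)$, this is $O(e^{-\kappa N})$ for a large constant $t_0$.

There remain $O(N)$ terms, whose coefficients have absolute sum $O(1)$ by Eq. (6). A linear combination of the corresponding circuits produces Eq. (8).

### Step 3: Filtering and amplitude amplification

Define

$$
y=\tfrac N2\,[\eta(H/N)-\eta(u)+\varepsilon],\qquad f=(1+e^{y})^{-1},\qquad \phi=(1+e^{-y})^{-1}.
$$

Then $0\le\phi\le I$, and

$$
f=\phi\,e^{-y}=\sqrt{\mathcal Z}\;\phi\sqrt\rho,\qquad \mathcal Z=e^{N(\eta(u)-\varepsilon)}Z^\eta=e^{N(s(u)-\varepsilon)+o(N)} .
$$

Regard $y$ and $f$ as functions of the scalar variable $H/\alpha N$. On a Bernstein ellipse with parameter $\varrho=1+\Theta(1/N)$ we have $|\mathrm{Im}\,y|\le\pi/2$, so $f$ is analytic there and $|f|\le1$. Its Chebyshev truncation of degree $d$ has error at most $2\varrho^{-d}/(\varrho-1)$ [25, Thm. 8.2]. Thus (T1) encodes $f/4$ with error $e^{-\kappa N}$ using $O(N^2)$ queries.

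Applying this encoding to Eq. (8) gives the flagged component

$$
\tfrac14c_0\,e^{-N(\ell/2+\varepsilon)}\sqrt{\mathcal Z}\;|\phi\sqrt\rho\,F\rangle\!\rangle. \tag{9}
$$

Its last factor is close to the target, because

$$
\|\phi\sqrt\rho\,F-\sqrt\rho\|_2\le\|\sqrt\rho\,(F-I)\|_2+\|(I-\phi)\sqrt\rho\|_2 .
$$

The first term is exponentially small by Eq. (7). For the second, note that $I-\phi\le e^{-\varepsilon N/4}$ on the subspace where $|\eta(H/N)-\eta(u)|\le\varepsilon/2$. The complement has exponentially small weight by Eq. (3).

The vector (9) therefore has length at least $a=\exp[-\frac N2(\ell-s(u))-2\varepsilon N]$. Choose $\kappa$ so that $e^{-\kappa N}\le ae^{-N}$. The implementation errors then remain exponentially small after normalization, and (T3) prepares the target with $O(N/a)$ uses of a polynomial-size circuit. Replacing $\varepsilon$ by $\varepsilon/3$ proves the theorem. ∎

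## IV. Computational cost in the thermodynamic limit

### A. Asymptotic analysis

The trivial code $A_i=0$, $B_i=\log2$ has $\ell=\log2$. It reproduces Eq. (1) for every ensemble, with the filter saturated in the spirit of Ref. [4].

Without structure, Eq. (1) cannot be improved. Let $H=-N\Pi$, where $\Pi$ projects onto $e^{Ns}$ unknown basis states and $0<s<\log2$. For $\beta>\log2$, measuring the Gibbs state solves unstructured search, which requires $\Omega(\sqrt{2^N/e^{Ns}})$ queries [24].

From now on, $H$ is local and its terms are given. The next lemma, proved in Appendix B, turns an operator inequality into a bound on the code length.

**Lemma 2.** If $X$ is local, $\lambda\in\mathbb R$, and $K\le\lambda H+X$, then $\langle K\rangle_+\le\lambda u+\langle X\rangle_+$.

### B. Arbitrary local Hamiltonians

Let $h_i$ be the part of the Pauli expansion of $H$ whose last nontrivial factor is on site $i$. Then $H=\sum_ih_i$, $\operatorname{Tr}_ih_i=0$ and $\|h_i\|=O(1)$. With $\tau_i=\frac12\operatorname{Tr}_i$, define

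$$
W=\frac13\sum_i\big[h_i^2+2\tau_i(h_i^2)\big].
$$

**Corollary 1.** For any $w>0$ with $w\ge\langle W\rangle_+$, the state $\rho$ can be prepared with exponent

$$
\frac12\Big[\log2-s(u)-\frac{u^2}{2w}\Big].
$$

*Proof.* We use Delyon's inequality [23],

$$
e^{x-x^2/6}\le1+x+x^2/3\qquad(x\in\mathbb R).
$$

It holds because $\log(1+x+x^2/3)-x+x^2/6$ vanishes at $0$ and has derivative $x^3/[9(1+x+x^2/3)]$. Set

$$
A_i=\lambda h_i+\tfrac{\lambda^2}{6}h_i^2,\qquad B_i=\log2+\tfrac{\lambda^2}{3}\tau_i(h_i^2).
$$

Applying the inequality to $x=-\lambda h_i$ gives

$$
\operatorname{Tr}_ie^{-A_i}\le2\big[1+\tfrac{\lambda^2}{3}\tau_i(h_i^2)\big]\le e^{B_i}.
$$

Expanding $h_i^2$ at most doubles the supports. The term norms of each $h_i$ add up to $O(1)$, so the strength per site stays bounded. This is therefore a sequential code, with

$$
K=N\log2+\lambda H+\tfrac{\lambda^2}{2}W.
$$

Lemma 2 gives $\langle K\rangle_+\le\log2+\lambda u+\lambda^2w/2$. Take $\lambda=-u/w$. ∎

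The choice $w=\limsup N^{-1}\sum_i\|h_i\|^2$ is always admissible. Moreover, $s(0)=\log2$, because $2^{-N}\operatorname{Tr}H^2=O(N)$. A positive exponent in Eq. (1) thus forces $u\ne0$, and **Corollary 1 then lowers it strictly**.

Since $\operatorname{Tr}W=\operatorname{Tr}H^2$, the parameter $w$ is a thermal counterpart of the infinite-temperature energy variance. The exponent measures only how far $s(u)$ lies below the Gaussian entropy $\log2-u^2/2w$.

The gain need not deteriorate with the degree. For two-body couplings, write

$$
h_i=\sum_a\sigma_i^aG_{ia},\qquad G_{ia}=\sum_{j<i,\,b}J_{ia,jb}\,\sigma_j^b.
$$

Then $\tau_i(h_i^2)=\sum_aG_{ia}^2$, $h_i^2\le3\sum_aG_{ia}^2$, and $\sum_{i,a}G_{ia}^2\le3N\|J\|^2$. Hence $w=5\limsup\|J\|^2$ is admissible. This involves the spectral norm of the triangular coupling matrix rather than its absolute row sums.

### C. Optimized codes

Suppose the interaction graph has bounded degree. Choose sets $S_i\subset\{1,\dots,i-1\}$, called shields, such that $h_i$ acts within $C_i=S_i\cup\{i\}$. We require the sets $C_i$ to have bounded size, and each site to lie in boundedly many of them.

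Let $\mathcal C$ be the set of families of density matrices $\chi_i$ on $C_i$ that agree on overlaps. With $S$ the von Neumann entropy, the Markov entropy decomposition of Poulin and Hastings [17] is the concave maximization

$$
P_N(\lambda)=\max_{\chi\in\mathcal C}\sum_i\big[S(\chi_i)-S(\operatorname{Tr}_i\chi_i)-\lambda\operatorname{Tr}\chi_ih_i\big]. \tag{10}
$$

It bounds $\log\operatorname{Tr}e^{-\lambda H}$ from above and improves as the shields grow. Define

$$
\bar s(u)=\inf_\lambda\Big[\lambda u+\limsup_{N\to\infty}P_N(\lambda)/N\Big].
$$

**Corollary 2.** The state $\rho$ can be prepared with exponent $\frac12[\bar s(u)-s(u)]$. The code is computable in classical polynomial time.

*Proof.* Fix $\lambda$ and a small $\delta>0$. Let $\mathcal C_\delta\subset\mathcal C$ be the image of $\mathcal C$ under $\chi_i\mapsto(1-\delta)\chi_i+\delta I/2^{|C_i|}$. Let $\sigma$ maximize the objective of Eq. (10) over $\mathcal C_\delta$, and set

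$$
A_i=-\log\sigma_i,\qquad B_i=\log\operatorname{Tr}_i\sigma_i . \tag{11}
$$

These operators have norm $O(\log(1/\delta))$ and satisfy Eq. (5) with equality. They therefore form a sequential code.

Put $R_i=A_i+B_i-\lambda h_i$. The objective at $\sigma$ equals $\sum_i\operatorname{Tr}\sigma_iR_i$. Its derivative along a traceless direction $(Y_i)$ is $\sum_i\operatorname{Tr}Y_iR_i$. First-order optimality thus gives

$$
\sum_i\operatorname{Tr}\chi_iR_i\le\sum_i\operatorname{Tr}\sigma_iR_i\le P_N(\lambda)\qquad\text{for all }\chi\in\mathcal C_\delta .
$$

The marginals of any $N$-qubit state lie in $\mathcal C$. Mapping them into $\mathcal C_\delta$ changes each expectation by at most $2\delta\|R_i\|$. Hence

$$
K\le\lambda H+P_N(\lambda)+O\big(\delta\log(1/\delta)\big)N .
$$

Apply Lemma 2 and the theorem, then choose $\delta$ small and $\lambda$ nearly optimal.

For the running time, the constraints are semidefinite and the objective has bounded second derivatives on $\mathcal C_\delta$. Standard convex optimization reaches inverse-polynomial accuracy in polynomial time. At sufficient accuracy, the first-order condition is violated by only $o(N)$. ∎

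For the canonical ensemble, take $\lambda=\beta$. The exponent is then at most half the gap per site between $P_N(\beta)$ and $\log\operatorname{Tr}e^{-\beta H}$. The relaxation need not be tight, and its optimizer need not approximate the true marginals.

### D. Lattice systems

Call $H$ *decomposable* if the following holds for every $\delta>0$ and large $N$. The sites can be efficiently partitioned into clusters of $N$-independent size such that the terms joining different clusters have total norm at most $\delta N$.

Partitioning into cubes shows that this holds on boxes in $\mathbb Z^D$ whenever the strength per site of terms with diameter above $R$ tends uniformly to zero as $R\to\infty$. Examples include power-law couplings $R^{-a}$ with $a>D$, with or without bounded disorder.

**Corollary 3.** If $H$ is decomposable and $s$ is concave, then $\rho$ can be prepared with exponent $0$.

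*Proof.* Set $\lambda=\eta'(u)$ and number the sites cluster by cluster. Let $H_Q$ be the sum of the terms inside cluster $Q$, with Gibbs state $e^{-\lambda H_Q}/Z_Q$. For $i\in Q$, let $\sigma_i$ be the marginal of this state on the sites of $Q$ up to $i$.

Use the code (11). The sum telescopes within each cluster, so

$$
K=\sum_Q(\lambda H_Q+\log Z_Q)\le\lambda H+\log\operatorname{Tr}e^{-\lambda H}+2|\lambda|\delta N .
$$

Since $u$ maximizes $s-\eta$ and $s$ is concave, $u$ also maximizes $s(x)-\lambda x$. Equation (2) and Lemma 2 now give $\langle K\rangle_+\le s(u)+2|\lambda|\delta$, and $\delta$ is arbitrary. ∎

This covers the phase-coexistence states selected by a strictly convex $\eta$.

### E. Comparison with existing methods

The closest construction is that of Scalet et al. [12], who round a solution of Eq. (10) using rotated Petz maps. Their guarantee assumes decaying effective interactions, and the coherent circuits of Ref. [13] need related hypotheses. In both works the recovery maps must be accurate. In our algorithm, inaccurate maps increase the running time but do not bias the output.

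The reweighting method of Ref. [4] requires a reference Gibbs state that can already be prepared, such as a high-temperature state or a product over clusters. Ref. [16] uses disjoint terms to accelerate frustration-free problems. Cluster products are the special codes used in Corollary 3. On a $d$-regular graph whose girth exceeds the cluster size, they retain fewer than $N$ of the $dN/2$ edges. The codes of Corollaries 1 and 2 use every edge.

Where the polynomial-time algorithms [6–9] apply, they are faster than ours. For canonical states of finite-range lattice models, Ref. [10] already achieves exponent zero, with an explicit rate.

### F. Origin of the advantage

Consider any code with $A_i$ supported on $C_i$ and $B_i$ on $S_i$. Monotonicity of relative entropy, Eq. (5), and operator monotonicity of the logarithm give

$$
D(\rho_{C_i}\|e^{-A_i})\ge D(\rho_{S_i}\|\operatorname{Tr}_ie^{-A_i})\ge D(\rho_{S_i}\|e^{B_i}).
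$$

Equivalently, $\operatorname{Tr}\rho(A_i+B_i)\ge S(i|S_i)_\rho$. Summing over $i$ and using the chain rule,

$$
\operatorname{Tr}\rho K-S(\rho)\ge\sum_iI\big(i:\{1,\dots,i-1\}\setminus S_i\,\big|\,S_i\big)_\rho .
$$

The code (11), built from the regularized marginals of $\rho$, attains this bound up to $O(\delta\log(1/\delta))N$. Also $S(\rho)/N\to s(u)$, by Eqs. (2) and (3).

If those marginals are known and the resulting $K/N$ concentrates exponentially, the exponent is therefore half the density of conditional mutual information. The search of Eq. (1) pays for the entire entropy deficit $\log2-s(u)$. The present algorithm pays only for the correlations that the shields fail to screen.

## V. Computational cost for an explicit model

Consider the Heisenberg antiferromagnet $H=\sum_{\langle ij\rangle}\vec\sigma_i\cdot\vec\sigma_j$ on 2-connected cubic graphs, which include expanders. An $st$-numbering [26] gives every site except the first and last both an earlier and a later neighbor. Counting edges shows that half of these sites have one earlier neighbor and half have two.

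Take the code $A_i=\lambda h_i$, $B_i=\log\|\operatorname{Tr}_ie^{-\lambda h_i}\|$. By rotation invariance, the partial trace is a scalar in each total-spin sector of the earlier neighbors.

- With one earlier neighbor, $h_i$ has eigenvalues $1$ and $-3$, with multiplicities $3$ and $1$.
- With two, $h_i$ vanishes on their singlet. On their triplet it has eigenvalues $2$ and $-4$, with multiplicities $4$ and $2$. The triplet determines the norm, by convexity of the exponential.

Lemma 2 then shows that, for every $\lambda$, we may take

$$
\ell=\lambda u+\frac12\log\left[\frac{3e^{-\lambda}+e^{3\lambda}}{2}\cdot\frac{4e^{-2\lambda}+2e^{4\lambda}}{3}\right].
$$

At $\lambda=1/4$, this gives $\ell\le0.883+u/4$. The energy density of a covering by singlets is $u=-3/2$. At or below it, the factor $2^N$ in Eq. (1) is replaced by at most $1.67^N$. For $u\le-2$, it is replaced by at most $1.47^N$. These bounds hold on every such graph and use no information about its thermal correlations.

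## VI. Conclusion

We have shown that a sequential code of length $\ell$ yields thermal state preparation with exponent $\frac12[\ell-s(u)]$. The optimal-ensemble scaling of Ref. [1] corresponds to the trivial code. For every local Hamiltonian, an explicit code lowers that exponent whenever it is positive. For bounded-degree systems the exponent is at most half the gap of a convex relaxation, and for summable lattice interactions it is zero.

The result has three limitations. It requires bounded interaction strength per site, which excludes fully connected spin glasses. It guarantees error $e^{-cN}$ for some $c>0$, whereas Ref. [1] allows arbitrary precision. Finally, we have not proved that the new exponents are optimal.

## Appendix A: Proof of Lemma 1

We use a standard cluster expansion; compare Refs. [8,22]. Let $U(z)$ be the operator in the lemma, and let $T_l=e^{-zX_1}\cdots e^{-zX_{l-1}}$. Then $U'=DU$, where

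$$
D(z)=\sum_l\Big[e^{zX}X_le^{-zX}-(e^{zX}T_l)X_l(e^{zX}T_l)^{-1}\Big].
$$

Both conjugations have the form $e^{zY_1}\cdots e^{zY_j}(\cdot)\,e^{-zY_j}\cdots e^{-zY_1}$ for a $(k,2g)$-local list $(Y_1,\dots,Y_j)$. Apply such a conjugation to a single term $O$ of $X_l$, and expand in nested commutators.

A commutator involving terms $t_1,\dots,t_p$ vanishes unless the overlap graph of $O,t_1,\dots,t_p$ is connected. Its norm is at most $2^p\|O\|\prod_q\|t_q\|$. Connectedness does not depend on the order of the terms. By the multinomial theorem, the contribution of order $p$ is therefore at most

$$
\frac{(2|z|)^p}{p!}\,\|O\|\sum_{(t_1,\dots,t_p)\ \mathrm{connected}}\ \prod_q\|t_q\| .
$$

Each connected graph contains one of the $(p+1)^{p-1}$ labeled trees on $p+1$ vertices. For a fixed tree rooted at $O$, summing over the terms from the leaves inward gives at most $(2kg)^p$. Since $(p+1)^{p-1}\le e^pp!$, the contribution of order $p$ is at most $(4ekg|z|)^p\|O\|$.

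For $|z|\le z_0=1/(8ekg)$, each conjugation thus changes $O$ by at most $8ekg|z|\,\|O\|$. The zeroth orders cancel in $D$, so $\|D(z)\|\le C|z|N$. The operator $U(it)$ is unitary for real $t$. Grönwall's inequality along the horizontal segment from $i\,\mathrm{Im}\,z$ to $z$ gives

$$
\|U(z)\|\le e^{CN|z||\mathrm{Re}\,z|}\qquad(|z|\le z_0).
$$

For every $z$, bounding the factors separately gives $\|U(z)\|\le e^{2gN|\mathrm{Re}\,z|}$. The two bounds combine into the claim because $Cz_0=2g$. ∎

## Appendix B: Proof of Lemma 2

Let $G=\lambda H+X-K\ge0$. The list $(\lambda H,X,-G)$ is local and has sum $K$. For $\mu>0$, write

$$
e^{\mu K}=e^{\mu\lambda H}e^{\mu X}e^{-\mu G}\,U^\dagger,\qquad U=e^{\mu K}e^{-\mu\lambda H}e^{-\mu X}e^{\mu G}.
$$

Lemma 1 gives $\|U\|\le e^{C'\mu^2N}$ for a constant $C'$. Using $\|e^{-\mu G}\|\le1$ and $[\rho,H]=0$, we find

$$
\operatorname{Tr}[\rho\,e^{2\mu K}]=\|\sqrt\rho\,e^{\mu K}\|_2^2\le e^{2C'\mu^2N}\operatorname{Tr}[\rho\,e^{2\mu\lambda H}e^{2\mu X}] .
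$$

Fix $\delta>0$ and split $\rho$ according to whether $|H/N-u|\le\delta$. By Eq. (3), the last trace is at most

$$
e^{2\mu N(\lambda u+|\lambda|\delta)}\operatorname{Tr}[\rho\,e^{2\mu X}]+e^{-cN+O(\mu N)} .
$$

The first summand is at least $e^{-O(\mu N)}$, so it dominates when $\mu$ is small. Take logarithms and divide by $2\mu N$. Letting $N\to\infty$, then $\mu\downarrow0$, and finally $\delta\downarrow0$ proves the lemma. ∎

## References

1. Y. Yoneta, arXiv:2505.06216 (2025).
2. D. Poulin and P. Wocjan, Phys. Rev. Lett. **103**, 220502 (2009).
3. A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, Proc. STOC 2019, p. 193; arXiv:1806.01838.
4. Z. Holmes, G. Muraleedharan, R. D. Somma, Y. Subaşı, and B. Şahinoğlu, Quantum **6**, 825 (2022).
5. A. Sly and N. Sun, Proc. FOCS 2012, p. 361.
6. A. Bakshi, A. Liu, A. Moitra, and E. Tang, arXiv:2403.16850.
7. C. Rouzé, D. Stilck França, and Á. M. Alhambra, Phys. Rev. Lett. **136**, 060601 (2026).
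8. T. Bergamaschi, arXiv:2606.26090.
9. T. Bergamaschi and C.-F. Chen, arXiv:2510.08533.
10. E. Bilgin and S. Boixo, Phys. Rev. Lett. **105**, 170405 (2010).
11. F. G. S. L. Brandão and M. J. Kastoryano, Commun. Math. Phys. **365**, 1 (2019).
12. S. O. Scalet, Á. Capel, A. N. Chowdhury, H. Fawzi, O. Fawzi, I. H. Kim, and A. Tikku, arXiv:2504.17405.
13. H. Hakoshima, A. Iwaki, and N. Yoshioka, arXiv:2609.39674.
14. H. Buhrman, S. Gharibian, Z. Landau, F. Le Gall, N. Schuch, and S. Tamaki, arXiv:2407.03073.
15. S. Gharibian, F. Le Gall, R. Mataraarachchi, and S. Tamaki, arXiv:2609.34532.
16. A. Hasegawa, J. Kamminga, F. Le Gall, and S. Tamaki, arXiv:2609.36464.
17. D. Poulin and M. B. Hastings, Phys. Rev. Lett. **106**, 080403 (2011).
18. R. Paturi, P. Pudlák, and F. Zane, Proc. FOCS 1997, p. 566.
19. M. Huber, Algorithmica **44**, 183 (2006).
20. D. Sutter, M. Berta, and M. Tomamichel, Commun. Math. Phys. **352**, 37 (2017).
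21. M. M. Wilde, Proc. R. Soc. A **471**, 20150338 (2015).
22. K. Netočný and F. Redig, J. Stat. Phys. **117**, 521 (2004).
23. B. Delyon, Electron. J. Probab. **14**, 752 (2009).
24. M. Boyer, G. Brassard, P. Høyer, and A. Tapp, Fortschr. Phys. **46**, 493 (1998).
25. L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).
26. S. Even and R. E. Tarjan, Theor. Comput. Sci. **2**, 339 (1976).
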